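\documentclass[twoside,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Hm}{\mathrm H}
\theoremstyle{plain}\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title[Infinitely Many Brake Orbits]{Resonance, Symmetry and Infinitely Many Brake Orbits on Convex Energy Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count brake orbits of prescribed energy for Hamiltonians with $n$ degrees of freedom that are even in the momenta, without any twist condition or nondegeneracy assumption on the orbits. If two frequencies at a nondegenerate minimum are commensurable, we prove that there are infinitely many brake orbits at each energy of a sequence tending to the minimum, and at each energy of a dense set of small energies if the Hamiltonian is analytic. Both statements are optimal. We also show that a convex energy level carries infinitely many brake orbits if its linear symmetries leave no line invariant, and that a convex level violating Seifert's lower bound $n$ must carry infinitely many other periodic orbits.
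\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A brake orbit of a mechanical system is a motion that swings back and forth between two points of rest. Seifert \cite{Sei} proved that one exists in every analytic potential well homeomorphic to an $n$-dimensional disk, and he asked whether there are always $n$ of them. A harmonic oscillator with pairwise incommensurable frequencies has exactly $n$. The question has since been posed for all Hamiltonians that are even in the momenta and have convex energy levels \cite{LZZ,LZ2}. It comes with a second one: when is the number of brake orbits infinite?

The principle of Maupertuis and Jacobi turns brake orbits of natural systems into geodesics of a metric that vanishes on the boundary of the well. Giamb\`o, Giannoni and Piccione \cite{GGP} showed how to replace this singular problem by the search for orthogonal geodesic chords in a domain with concave boundary. A proof of the bound $n$ for natural systems along these lines is proposed in their preprint \cite{GGP2}; we shall not use it. Such chords cross the domain only once, and the topology of the disk accounts for only $n$ of them. The classical way to obtain infinitely many periodic orbits is the theorem of Birkhoff and Lewis \cite{BL}, which requires a twist condition on the nonlinear terms.

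The aim of this paper is to obtain infinitely many brake orbits from hypotheses that do not involve the nonlinear terms at all. The main result is Theorem~\ref{thm:min}. It says that \emph{a single rational relation between two frequencies at a nondegenerate minimum forces infinitely many brake orbits on energy levels arbitrarily close to the minimum, and on a dense set of small levels in the analytic case}. The hypothesis is necessary, and neither conclusion can be improved (Example~\ref{ex:sharp}). In particular, whatever the frequencies, Seifert's bound holds at arbitrarily small energies for every smooth system, and at a dense set of small energies for every analytic one.

Two further results hold on every strictly convex level. By Theorem~\ref{thm:sym}, \emph{there are infinitely many brake orbits if the linear symmetries of the level have no invariant line}. By Theorem~\ref{thm:closed}, \emph{there are either at least $n$ brake orbits or infinitely many periodic orbits that are not brake orbits}; this is a short deduction from the work of \c Cineli, Ginzburg and G\"urel \cite{CGG}. We do not prove Seifert's bound for every convex level. That problem is left open here, even for energies close to a resonant minimum.

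The first two theorems rest on Proposition~\ref{prop:sphere}: if there are finitely many brake orbits, then all the sublevels of the dual action functional are mod $2$ homology spheres. Its proof combines the Smith inequality, a bound on the lifetime of homology classes, and recurrence of the Morse index. This scheme is due to \cite{CGG}, where it is applied to closed Reeb orbits, and it goes back to Shelukhin \cite{She}. For brake orbits there is no circle action, and two consequences of that action have to be replaced. The Euler characteristic of the sublevels need not vanish, and we control it by a second use of recurrence. Lusternik--Schnirelman theory does not separate critical values, because time reversal fixes the even iterates, and we use instead a splitting argument along a family of levels (Proposition~\ref{prop:family}).

\section{Convex Hypersurfaces and Brake Orbits}

We write $z=(q,p)\in\R^{2n}$, with $n\ge2$, and we set
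\[J(q,p)=(p,-q),\qquad \rho(q,p)=(q,-p),\qquad L=\{p=0\}.\]
A Hamiltonian $H$ is \emph{reversible} if $H\circ\rho=H$. A \emph{brake orbit} is a nonconstant periodic orbit of $\dot z=J\nabla H(z)$ that meets $L$. Orbits with the same image are identified, so the brake orbits on a regular level depend only on that level as a hypersurface.

\begin{defin}
We denote by $\C$ the class of smooth, compact, $\rho$-invariant hypersurfaces of $\R^{2n}$ that have positive curvature and bound a convex neighborhood of the origin. For $\Sigma\in\C$, we denote by $h$ the function that is positively homogeneous of degree $2$ and equal to $1$ on $\Sigma$.
\end{defin}

The function $h$ is reversible, and its Hessian on $\R^{2n}\setminus\{0\}$ lies between two positive multiples of the identity. The same is true of its Legendre transform $h^*$.

\begin{example}\label{ex:pot}
If $H=\frac12|p|^2+V(q)$, where $V$ is smooth, has positive definite Hessian, and attains its minimum at $0$, then every level above the minimum belongs to $\C$.
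\end{example}

\begin{defin}
A \emph{chord} of $\Sigma\in\C$ is a solution $c:[0,t]\to\Sigma$ of $\dot z=J\nabla h(z)$ with $t>0$ and $c(0),c(t)\in L$. The number $t$ is its \emph{action}. The \emph{iterate} $c^k$ is the chord with the same initial point and action $kt$. A chord is \emph{prime} if it is not a higher iterate. A number $t>0$ is \emph{regular} if it is not the action of a chord.
\end{defin}

The solution through a chord satisfies $c(-s)=\rho c(s)$ and has period $2t$, so it is a brake orbit. A brake orbit meets $L$ in exactly two points. It therefore carries two prime chords $c$ and $\bar c$, of the same action, and its other chords are their iterates.

Existence of a brake orbit on levels of this kind is proved in \cite{Wei2,Rab}. The bound $n$ is due to Szulkin \cite{Szu} under a pinching condition, and to Liu and Zhang \cite{LZ2} under central symmetry, after the earlier work \cite{LZZ}. We refer to \cite{LX} for recent results and references. Weinstein's theorem \cite{Wei1} gives $n$ periodic orbits on each level near a nondegenerate minimum, but it does not say that they are brake orbits.

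\section{The Dual Action Principle}

Throughout this section $\Sigma\in\C$ is fixed. Homology has coefficients in $\Z_2$. The empty set is regarded as the sphere of dimension $-1$, with reduced homology $\Z_2$ in that degree.

\subsection{The variational framework.}
We use Clarke's dual principle; see \cite{Eke}, and \cite{LZZ} for brake orbits. Let $\E$ be the space of $u=(u_q,u_p)\in L^2([0,1],\R^{2n})$ such that $\int_0^1u_q=0$, and set
\[P_u(s)=-\int_0^su_q,\qquad \A(u)=\int_0^1\langle P_u,u_p\rangle\,\mathrm ds,\qquad \Phi_t(u)=\int_0^1h^*(u)\,\mathrm ds-t\A(u).\]
A point $u$ is critical for $\Phi_t$ exactly when $z=\nabla h^*(u)$ satisfies $z'=tJ\nabla h(z)$ and $z(0),z(1)\in L$. Hence the rays of nonzero critical points of $\Phi_t$ correspond to the chords of action $t$. The sets
\[X_t=\{u\in\E:\Phi_t(u)<0\}\]
increase with $t$. They are empty for small $t$ and nonempty for large $t$.

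Extend $u\in\E$ to a $2$-periodic function with $u(-s)=\rho u(s)$, and define
\[(I_mu)(s)=u(ms),\qquad(\sigma u)(s)=\rho u(1-s).\]
Then
\begin{equation}\label{eq:sym}
\Phi_{mt}\circ I_m=\Phi_t,\qquad\nabla\Phi_{mt}\circ I_m=I_m\circ\nabla\Phi_t,\qquad\Phi_t\circ\sigma=\Phi_t,\qquad\operatorname{Fix}\sigma=I_2\E.
\end{equation}

\begin{lem}\label{lem:null}
If $X_R\ne\emptyset$, then the inclusion $X_t\to X_{t+R}$ is null-homotopic for every $t>0$.
\end{lem}
\begin{proof}
For $u,v\in\E$ and $0<\lambda\le1$, let $u\#_\lambda v$ be the function obtained by rescaling $u$ to $[0,\lambda]$ and $v$ to $[\lambda,1]$. Since $P_u(1)=0$, for every $\tau>0$ we have
\[\Phi_\tau(u\#_\lambda v)=\lambda\Phi_{\lambda\tau}(u)+(1-\lambda)\Phi_{(1-\lambda)\tau}(v).\]
Take $\tau=t+R$ and $v\in X_R$. First deform $u\in X_t$ through $u\#_\lambda0$, with $\lambda$ going from $1$ to $\lambda_0=t/\tau$. Then deform it through $((1-r)u)\#_{\lambda_0}(rv)$, $r\in[0,1]$. Both homotopies stay in $X_\tau$, and the final map is constant.
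\end{proof}

\subsection{Finite dimensional reduction and local homology.}
We recall the usual reduction \cite[Ch.~IV]{Eke}. Expand $u_q=\sum_{j\ge1}\alpha_j\cos j\pi s$ and $u_p=\sum_{j\ge1}\beta_j\sin j\pi s$, so that $\A(u)=-\sum_j\langle\alpha_j,\beta_j\rangle/(2j\pi)$. Let $\E_\kappa$ be spanned by the modes with $j\le\kappa$. Given $t_*$, if $\kappa$ is large then $\Phi_t$ is uniformly convex in the directions of $\E_\kappa^\perp$ for all $t\le t_*$. The function
\[\varphi_t(v)=\min\{\Phi_t(v+w):w\in\E_\kappa^\perp\},\qquad v\in\E_\kappa,\]
is homogeneous of degree $2$, of class $C^{1,1}$, concave in $t$, and positive for $t=0$, $v\ne0$. On the part of the unit sphere of $\E_\kappa$ where $\varphi_{t_*}<0$ we define $f$ by $\varphi_{f(v)}(v)=0$.

The projection $X_t\to\{\varphi_t<0\}$ has convex fibers and a section. So $X_t$ is homotopy equivalent to $\{f<t\}$, compatibly with inclusions, and we use the same symbol for both. The function $f$ has locally Lipschitz gradient and compact sublevels below $t_*$, and it depends continuously on $\Sigma$ in the $C^1$ topology. Its critical points are the chords, and its value at a chord is the action. Near a chord, the function $z=\nabla h^*(v+w)$ associated with the minimizer depends continuously on $(t,v)$ in $C^0$ and does not vanish. By the implicit function theorem in $C^0$, the function $f$ is smooth there, also with respect to smooth variations of $\Sigma$.

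Let $i(c)$ and $\nu(c)$ be the Morse index and the nullity of $\Phi_t$ at a chord $c$ of action $t$. As a critical point of $f$, the chord has index $i(c)$ and nullity $\nu(c)-1$.

\begin{defin}
The \emph{local homology} $C_*(c)$ of an isolated chord $c$ is the sequence of critical groups of $f$ at $c$. The chord is \emph{visible} if $C_*(c)\ne0$.
\end{defin}

Enlarging $\kappa$ only adds directions of strict convexity, so $C_*(c)$ does not depend on $\kappa$. It is finite dimensional and
\begin{equation}\label{eq:supp}
C_m(c)=0\quad\text{unless}\quad i(c)\le m\le i(c)+\nu(c)-1.
\end{equation}
If $t$ is the only critical value in $[t-\eta,t+\eta]$ and the chords of action $t$ are isolated, then $\Hm_*(X_{t+\eta},X_{t-\eta})$ is the sum of their local homologies. See \cite{Cha,GM} for these facts.

\begin{lem}\label{lem:local}
Assume that $\Sigma$ has finitely many brake orbits, and let $b(t)$ be the total dimension of $\widetilde\Hm_*(X_t)$.
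\begin{enumerate}
\item If $2t$ is regular, then so is $t$, and $b(t)\le b(2t)$. In particular $b(t)\ge1$ for all regular $t$.
\item If $\nu(c^m)=\nu(c)$, then $C_*(c^m)$ is $C_*(c)$ shifted in degree by $i(c^m)-i(c)$.
\item If $c$ and $\bar c$ are the prime chords of a brake orbit, then $\dim C_*(c^k)+\dim C_*(\bar c^{\,k})$ is even for every $k$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:sym} and uniqueness of the minimizer, $I_m:\E_\kappa\to\E_{m\kappa}$ satisfies $f\circ I_m=mf$, and $\nabla f$ is tangent to its image. Statement (2) is then the iteration lemma of Gromoll and Meyer \cite{GM}.

The involution $\sigma$ acts on $\{f\le2t\}$ with fixed set $I_2\{f\le t\}$. The Smith inequality \cite[Ch.~III, \S7]{Bre}, applied to the suspensions, gives $b(t)\le b(2t)$. Since $b=1$ for small $t$, this proves (1).

For odd $k$, $\sigma$ exchanges $c^k$ and $\bar c^{\,k}$. For even $k$ it fixes each of them. In that case, the congruence between the Euler characteristics of a space and of its fixed set \cite[Ch.~III, \S7]{Bre}, applied to an invariant Gromoll--Meyer pair, gives $\dim C_*(c^k)\equiv\dim C_*(c^{k/2})\pmod2$, and likewise for $\bar c$. Statement (3) follows by induction on $k$.
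\end{proof}

\subsection{The index of the iterates.}
Let $c$ be a prime chord of action $a$, and put $A(s)=h''(c(s))$. This matrix has period $2a$ and satisfies $A(-s)=\rho A(s)\rho$. The numbers $i(c^k)$ and $\nu(c^k)$ are the index and nullity of
\[Q_k(v)=\int_0^{ka}\big(\langle A^{-1}v,v\rangle-2\langle P_v,v_p\rangle\big)\,\mathrm ds,\qquad\text{where }\int_0^{ka}v_q=0.\]
The sum $i+\nu$ is the maximal dimension of a subspace on which the form is nonpositive. As in Lemma~\ref{lem:null}, the form is additive under concatenation. Extending by zero, and juxtaposing $m$ independent functions, we obtain:
\begin{gather}
i(c^k)\ \text{and}\ (i+\nu)(c^k)\ \text{are nondecreasing in }k,\label{eq:mono}\\
(i+\nu)(c^{mk})\ge m\,(i+\nu)(c^k)\quad\text{for even }k.\label{eq:super}
\end{gather}

We next write Bott's formula \cite{Bot} in this setting; cf.\ \cite{LZ1}. For $0<\theta<\pi$, consider complex functions with $v(s+2a)=e^{\mathrm i\theta}v(s)$, and let $\Pi v$ be the primitive of $Jv$ with the same property. Let $\lambda(\theta)$ and $\mu(\theta)$ be the index and nullity of the Hermitian form $\int_0^{2a}(\langle A^{-1}v,v\rangle-\langle\Pi v,v\rangle)\,\mathrm ds$. Its kernel corresponds to the Floquet solutions of $y'=JAy$ with multiplier $e^{\mathrm i\theta}$. Let
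\[0=\theta_0<\theta_1<\dots<\theta_e=\pi\]
consist of $0$, $\pi$, and the arguments in $]0,\pi[$ of the multipliers of modulus one. On each interval $]\theta_r,\theta_{r+1}[$ we have $\mu=0$, and $\lambda$ equals a constant $\lambda_r$.

Extend a function $v$ in the domain of $Q_k$ by $v(-s)=\rho v(s)$ and period $2ka$, and decompose it into eigenfunctions of the translation by $2a$. The decomposition is orthogonal for the form. The component with eigenvalue $e^{\mathrm i\theta}$, $0<\theta<\pi$, determines the conjugate one and ranges over the real form $\{\overline{v(s)}=\rho v(-s)\}$ of the space above. On this real form the index and nullity are again $\lambda(\theta)$ and $\mu(\theta)$. Therefore
\begin{equation}\label{eq:bott}
i(c^k)=i(c)+\!\!\sum_{0<j<k/2}\!\!\lambda\Big(\frac{2\pi j}k\Big)+\epsilon_ki',\qquad
\nu(c^k)=\nu(c)+\!\!\sum_{0<j<k/2}\!\!\mu\Big(\frac{2\pi j}k\Big)+\epsilon_k\nu'.
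\end{equation}
Here $\epsilon_k$ is $1$ for even $k$ and $0$ for odd $k$, and $i',\nu'$ are the contributions of the eigenvalue $-1$. In particular $i(c^k)-k\Delta_c$ and $\nu(c^k)$ are bounded, where $\Delta_c=\frac1{2\pi}\int_0^\pi\lambda$. Letting $m\to\infty$ in \eqref{eq:super} we get
\begin{equation}\label{eq:upper}
(i+\nu)(c^k)\le k\Delta_c\quad\text{for even }k.
\end{equation}

\section{The Homology of the Sublevels}

In this section $\Sigma\in\C$ has finitely many brake orbits. We write $a_c$ for the action of a prime chord $c$. We let $a_0=\min f$ be the smallest action, and we fix $R>a_0$ and $s_0=a_0/2$. Note that $X_R\neq\emptyset$.

Let $N$ be a multiple of $4$ and of twice the order of every Floquet multiplier, of every brake orbit, that is a root of unity. By \eqref{eq:bott}, $\nu(c^k)=\nu(c^{\gcd(k,N)})$ for each prime chord $c$. By Lemma~\ref{lem:local}(2),
\begin{equation}\label{eq:period}
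C_*(c^k)\cong C_*(c^{\gcd(k,N)}),\quad\text{with the shift given by the indices.}
\end{equation}
Thus the local homologies have uniformly bounded dimension, and the $m$-th iterate of any visible chord is visible when $m$ is prime to $N$.

\begin{defin}
A number $T$ is \emph{$\eta$-recurrent} if for every prime chord $c$ there is a positive multiple $k_c$ of $N$ such that $|k_ca_c-T|<\eta$, and such that each number $k_c\theta_r/2\pi$ associated with $c$ is within $\eta$ of an even integer $n_r$. We then set $d_c=\sum_r\lambda_r(n_{r+1}-n_r)$, which is even.
\end{defin}

A large $T$ is $\eta$-recurrent as soon as the finitely many numbers $T/(Na_c)$ and $T\theta_r/(4\pi a_c)$ are close enough to integers. Return times of a linear flow on a torus have bounded gaps. Hence \emph{every sufficiently long interval of large numbers contains an $\eta$-recurrent time}.

The next statement is a form of the common index jump of Long and Zhu \cite{LoZ}; see \cite{LZ1} for brake orbits.

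\begin{lem}\label{lem:rec}
Given $l_0\ge1$, the following hold for all small $\eta$, all $\eta$-recurrent $T$ and all prime chords $c$.
\begin{enumerate}
\item The integer $d_c$ depends only on $T$ and on the ratio $\Delta_c/a_c$.
\item For $1\le l\le l_0$, $C_*(c^{k_c+l})$ is $C_*(c^l)$ shifted by $d_c$.
\item If $l\le k_c$, then $c^l$ has action less than $T+s_0$, and $C_m(c^l)=0$ for $m\ge d_c$.
\item If $l>k_c$, then $c^l$ has action greater than $T+s_0$, and $C_m(c^l)=0$ for $m<d_c$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $k=k_c$. The three numbers $d_c$, $k\Delta_c$ and $T\Delta_c/a_c$ differ by $O(\eta)$, which gives (1).

The difference $k\theta_r/2\pi-n_r$ is zero if $\theta_r/\pi$ is rational. Otherwise, for small $\eta$, it is smaller in absolute value than the distance from $l\theta_r/2\pi$ to $\Z$, for all $l\le l_0$. In both cases, for every integer $j$ the numbers
\[j-(k+l)\theta_r/2\pi\qquad\text{and}\qquad(j-n_r)-l\theta_r/2\pi\]
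have the same sign or vanish together. So $]\theta_r,\theta_{r+1}[$ contains exactly $n_{r+1}-n_r$ more points of the form $2\pi j/(k+l)$ than of the form $2\pi j/l$, and $\theta_r$ is of the first form exactly when it is of the second. Since $k$ is even, \eqref{eq:bott} gives
\[i(c^{k+l})=d_c+i(c^l).\]
As $\gcd(k+l,N)=\gcd(l,N)$, statement (2) follows from \eqref{eq:period}.

The assertions on actions in (3) and (4) hold when $\eta<s_0$. By \eqref{eq:mono} and \eqref{eq:upper}, for $l\le k$ the integer $(i+\nu)(c^l)$ is at most $k\Delta_c<d_c+1$. For $l>k$ we have $i(c^l)\ge i(c^{k+1})\ge d_c$. We conclude by \eqref{eq:supp}.
\end{proof}

\begin{lem}\label{lem:odd}
If $\eta$ is small and $T$ is a large $\eta$-recurrent time, then $\widetilde\Hm_*(X_{T+s_0})$ is concentrated in odd degrees.
\end{lem}
\begin{proof}
Put $\tau=T+s_0$, which is regular, and suppose that $\widetilde\Hm_m(X_\tau)\ne0$. By Lemma~\ref{lem:null}, the maps $X_{\tau-R}\to X_\tau$ and $X_\tau\to X_{\tau+R}$ are null-homotopic. Hence $\Hm_m(X_\tau,X_{\tau-R})\ne0$ and $\Hm_{m+1}(X_{\tau+R},X_\tau)\ne0$. So there are prime chords $c,c'$ and iterates $l\le k_c$, $l'>k_{c'}$, with actions within $R$ of $\tau$, such that $C_m(c^l)\ne0$ and $C_{m+1}(c'^{\,l'})\ne0$.

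Then $m$ differs by a bounded amount from both $T\Delta_c/a_c$ and $T\Delta_{c'}/a_{c'}$. There are finitely many ratios $\Delta_c/a_c$, so for large $T$ these two coincide, and $d_c=d_{c'}$. Lemma~\ref{lem:rec} gives $m<d_c\le m+1$. Thus $m=d_c-1$ is odd.
\end{proof}

\begin{prop}\label{prop:sphere}
If $\Sigma\in\C$ has finitely many brake orbits, then $X_t$ is a mod $2$ homology sphere for every regular $t$.
\end{prop}
\begin{proof}
Let $\chi(t)$ be the Euler characteristic of $X_t$. It is the sum of the Euler characteristics of $C_*(c)$ over the chords of action less than $t$. By Lemma~\ref{lem:null}, for large $t$ the reduced homology of $X_t$ injects into $\Hm_*(X_t,X_{t-R})$. The dimension of the latter is bounded, by \eqref{eq:period}. Hence $\chi$ is bounded.

We know that $b\ge1$. Suppose that $b\ge2$ at some regular value, and hence on an open interval $I$ of regular values. By Lemma~\ref{lem:local}(1), $b\ge2$ at every regular point of the intervals $2^mI$, which become arbitrarily long.

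Let $t_1>s_0$ be regular. Take $\eta$ smaller than the distance from $t_1$ to the set of actions, and small enough for Lemma~\ref{lem:odd} and for Lemma~\ref{lem:rec} with $l_0\ge t_1/a_0$. Choose a large $\eta$-recurrent $T$ such that $T+s_0$ lies in one of the intervals $2^mI$. By Lemma~\ref{lem:odd},
\[\chi(T+s_0)=1-b(T+s_0)\le-1.\]
The number $T+t_1$ is regular. The chords with action in $]T+s_0,T+t_1[$ are exactly the $c^{k_c+l}$ with $l\ge1$ and $la_c<t_1$. Since the $d_c$ are even, Lemma~\ref{lem:rec}(2) gives
\[\chi(T+t_1)=\chi(T+s_0)+\chi(t_1)\le\chi(t_1)-1.\]
Repeating the argument with $T+t_1$ in place of $t_1$, we find that $\chi$ is unbounded. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:two}
Let $\Sigma\in\C$ have finitely many brake orbits.
\begin{enumerate}
\item If $t<t'$ are regular and some visible chord has action in $]t,t'[$, then $\Hm_*(X_{t'},X_t)$ has dimension $2$.
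\item Visible chords with the same action lie on the same brake orbit.
\end{enumerate}
\end{cor}
\begin{proof}
Across the action of a visible chord, the inclusion of sublevels is not an isomorphism in reduced homology. It is a map between spaces of dimension one, so it is zero. The map from $X_t$ to $X_{t'}$ factors through it, and (1) follows from the exact sequence of the pair.

In particular, the local homologies of the chords with a given action have total dimension at most $2$. By Lemma~\ref{lem:local}(3), each brake orbit contributes an even dimension. This proves (2).
\end{proof}

\section{Multiplicity of Brake Orbits}

\subsection{Families of convex hypersurfaces.}
We shall show that the actions of visible chords cannot vary independently while the number of brake orbits stays finite. It is not enough to make two actions commensurable and apply Corollary~\ref{cor:two}(2), because the relevant iterates may be invisible at precisely that parameter. We therefore work at nearby parameters, using the following lemma.

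Let $\Sigma_s\in\C$ be a family that is continuous in the smooth topology, each member having finitely many brake orbits. Denote by $f_s$ and $X^s_t$ the corresponding functions and sublevels.

\begin{lem}\label{lem:split}
Divide the chords of $\Sigma_{s_*}$ of action $t$ into two disjoint sets $K_1,K_2$. Let $W_1,W_2$ be disjoint, sufficiently small compact neighborhoods of them. There is $\eta>0$ such that, for $s$ close to $s_*$, the numbers $t\pm\eta$ are regular, all the chords of $\Sigma_s$ with action in $[t-\eta,t+\eta]$ lie in $W_1\cup W_2$, and
\[\Hm_*(X^s_\tau,X^s_{t-\eta})=G_1(\tau)\oplus G_2(\tau)\qquad\text{for regular }\tau\in\left]t-\eta,t+\eta\right].\]
The group $G_j(\tau)$ changes only when $\tau$ crosses the action of a visible chord in $W_j$. It is zero before the first such action, and nonzero just after it.
\end{lem}
\begin{proof}
Choose open neighborhoods $U_j$ of $K_j$, with closure in the interior of $W_j$. Choose $\delta>0$ smaller than the distance from $U_j$ to the complement of $W_j$, and smaller than $\inf|\nabla f_{s_*}|$ on $W_j\setminus U_j$. Take $\eta$ with $4\eta<\delta^2$, such that $t$ is the only critical value of $f_{s_*}$ in $[t-2\eta,t+2\eta]$.

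For $s$ close to $s_*$, the critical points of $f_s$ in the strip $|f_s-t|<2\eta$ lie in $U_1\cup U_2$ and satisfy $|f_s-t|<\eta$. Moreover, $f_s$ varies by at least $\delta^2$ along any gradient line that crosses $W_j\setminus U_j$. Let $Z_j$ be the union of the gradient segments in the strip that meet $U_j$. Then $Z_j$ is open and contained in $W_j$.

The open set $X^s_{t-\eta}\cup((Z_1\cup Z_2)\cap X^s_\tau)$ is forward invariant under the negative gradient flow, and every point of $X^s_\tau$ eventually enters it. Its inclusion in $X^s_\tau$ is therefore a homology equivalence. Excision gives the splitting, with
\[G_j(\tau)=\Hm_*(Z_j\cap X^s_\tau,\,Z_j\cap X^s_{t-\eta}).\]
A flow line can leave $Z_j$ only through the level $t-2\eta$. Hence the usual deformation lemmas apply in $Z_j$, and they give the last assertions.
\end{proof}

\begin{prop}\label{prop:family}
Let $\Sigma_s$, $s\in I$, be a family as above, where $I$ is an interval. Let $a,a':I\to\left]0,\infty\right[$ be continuous, and assume that for every $s$ the hypersurface $\Sigma_s$ has visible chords $c_s$ and $c'_s$ of actions $a(s)$ and $a'(s)$. Then $a'/a$ is constant.
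\end{prop}
\begin{proof}
We may assume that $I$ is compact. Suppose that the range of $a'/a$ is a nondegenerate interval. For each $r$ in the range choose a parameter $s(r)$ at which $a'/a=r$, and let $N(r)$ be an integer associated with $\Sigma_{s(r)}$ as in \eqref{eq:period}. By Baire's theorem there is $N$ such that $\{r:N(r)=N\}$ is dense in some open subinterval.

Prime actions are bounded below on $I$. So there is a finite set $F$ containing $a'(s)/a(s)$ whenever two chords of $\Sigma_s$ with actions $a(s)$ and $a'(s)$ lie on the same brake orbit. In the subinterval choose
\[r_*=m/m'\notin F,\qquad m\equiv m'\equiv1\pmod N,\]
and a sequence $r_i\to r_*$ with $N(r_i)=N$. Passing to a subsequence, $s_i=s(r_i)$ converges to some $s_*$, and $c_{s_i},c'_{s_i}$ converge to chords $c,c'$ of $\Sigma_{s_*}$. These lie on different brake orbits, since $r_*\notin F$. The iterates $c^m$ and $c'^{\,m'}$ have the same action $t$. By \eqref{eq:period}, the chords $c_{s_i}^m$ and $c_{s_i}'^{\,m'}$ are visible.

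Apply Lemma~\ref{lem:split}, letting $K_1$ consist of the chords of action $t$ on the brake orbit of $c$, and $K_2$ of all the others. Fix $s=s_i$ with $i$ large. The brake orbit through a chord in $W_1$ is close to that of $c$, while the brake orbit through a chord in $W_2$ is close to a different brake orbit of $\Sigma_{s_*}$. So no brake orbit of $\Sigma_s$ has chords in both sets.

Each $W_j$ contains a visible chord with action in $]t-\eta,t+\eta[$; let $\tau_j$ be the smallest such action. By Corollary~\ref{cor:two}(2), a visible chord in $W_1$ and one in $W_2$ never have the same action. From here on the two sets play symmetric roles, so we may assume that $\tau_1<\tau_2$.

For $\tau$ just below $\tau_2$ we have $G_2(\tau)=0$, and Corollary~\ref{cor:two}(1) gives $\dim G_1(\tau)=2$. When $\tau$ crosses $\tau_2$, the group $G_1$ does not change and $G_2$ becomes nonzero. Then $\Hm_*(X^s_\tau,X^s_{t-\eta})$ has dimension at least $3$, which contradicts Corollary~\ref{cor:two}(1).
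\end{proof}

\subsection{Brake orbits near a nondegenerate minimum.}
Let $H$ be a smooth reversible Hamiltonian with a nondegenerate minimum at the origin, and let $H(0)=0$. The basic example is
\[H(q,p)=\frac12\sum_{i,j}a^{ij}(q)p_ip_j+V(q)\]
at a nondegenerate minimum of $V$. After a linear change of $q$, and the dual change of $p$, the quadratic part of $H$ is
\[H_2=\frac12\sum_{j=1}^n\omega_j(q_j^2+p_j^2),\qquad\omega_j>0.\]
For small $E>0$, the \emph{level $E$} means the component of $H^{-1}(E)$ that surrounds the origin. We can now prove the main result of the paper.

\begin{teo}\label{thm:min}
Assume that $\omega_i/\omega_j$ is rational for some $i\ne j$.
\begin{enumerate}
\item There is a sequence of energies $E_k>0$, tending to $0$, such that each level $E_k$ carries infinitely many brake orbits.
\item If $H$ is real analytic, the energies whose level carries infinitely many brake orbits are dense in an interval $]0,E_0[$.
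\end{enumerate}
Consequently, for arbitrary frequencies, there are at least $n$ brake orbits at arbitrarily small energies, and at a dense set of small energies if $H$ is analytic.
\end{teo}
\begin{proof}
For small $\varepsilon\ge0$, let $\Sigma_\varepsilon$ be the component around $0$ of $\{z:\varepsilon^{-2}H(\varepsilon z)=1\}$, with $\Sigma_0=\{H_2=1\}$. This is a smooth family in $\C$. For $\varepsilon>0$, $\Sigma_\varepsilon$ is a rescaled copy of the level $\varepsilon^2$.

Choose $t_0>0$ such that $\omega_it_0$ and $\omega_jt_0$ belong to $\pi\Z$. The chords of $\Sigma_0$ of action $t_0$ form a sphere $S$, whose dimension is one less than the number of indices $k$ with $\omega_kt_0\in\pi\Z$. Thus $\dim S\ge1$. The equation on $\Sigma_0$ is linear, so the kernel of the Hessian of $f_0$ along $S$ is the tangent space of $S$. Hence $S$ is a nondegenerate critical manifold.

Apply the implicit function theorem in the normal directions. For small $\varepsilon$, the chords of $\Sigma_\varepsilon$ with action close to $t_0$ are the critical points of a smooth function $g_\varepsilon$ on $S$, and $g_\varepsilon$ is their action. This function depends continuously on $\varepsilon$, and $g_0\equiv t_0$. The critical groups of $f_\varepsilon$ are those of $g_\varepsilon$, up to a shift. Put
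\[a(\varepsilon)=\min g_\varepsilon,\qquad a'(\varepsilon)=\max g_\varepsilon,\qquad r(\varepsilon)=a'(\varepsilon)/a(\varepsilon).\]
These functions are continuous, $r\ge1$, and $r(0)=1$.

Suppose that $\Sigma_\varepsilon$ has finitely many brake orbits. Then $g_\varepsilon$ has finitely many critical points, so $r(\varepsilon)>1$. Its minimum and maximum points are isolated extrema, so they are visible chords. Proposition~\ref{prop:family} now gives:
\begin{equation}\label{eq:key}
\begin{gathered}
\text{on an interval where every $\Sigma_\varepsilon$ has finitely many brake orbits,}\\
\text{the function $r$ is a constant greater than $1$.}
\end{gathered}
\end{equation}
Since $r(\varepsilon)\to1$ as $\varepsilon\to0$, no interval $]0,\varepsilon_1[$ has this property. This proves (1).

If $H$ is analytic, the flow on $\Sigma_\varepsilon$ depends analytically on $\varepsilon$ and on the initial point. Fix small $\eta,\varepsilon_0>0$. The triples $(\varepsilon,z,t)$ with $0\le\varepsilon\le\varepsilon_0$ and $|t-t_0|\le\eta$, such that $z$ is the initial point of a chord of $\Sigma_\varepsilon$ of action $t$, form a compact semianalytic set. The graphs of $a$ and $a'$ are the lower and upper envelopes of its projection to the $(\varepsilon,t)$-plane. Hence $r$ is a continuous subanalytic function of one variable \cite{BM}. On some interval $]0,\varepsilon_1[$ it is then either identically $1$ or strictly increasing. In both cases \eqref{eq:key} shows that every subinterval contains some $\varepsilon$ for which $\Sigma_\varepsilon$ has infinitely many brake orbits. This proves (2).

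Finally, suppose that no two frequencies are commensurable. Then the prime chords of the $n$ normal modes of $\Sigma_0$ are nondegenerate critical points of $f_0$, and they persist for small $\varepsilon$. So every small level has at least $n$ brake orbits; this is the reversible Lyapunov center theorem \cite{Dev}.
\end{proof}

\begin{example}\label{ex:sharp}
If no two frequencies are commensurable, $H=H_2$ has exactly $n$ brake orbits on every level. The hypothesis of Theorem~\ref{thm:min} is thus necessary.

Now let $n=2$ and $I_j=\frac12(q_j^2+p_j^2)$. Given a smooth function $\beta$ with $\beta(0)=1$, define $H$ near the origin by the equation
\[I_1+\beta(H)I_2=H.\]
Its frequencies are $\omega_1=\omega_2=1$. Its level $E$ is an ellipsoid with frequency ratio $\beta(E)$, which has exactly two brake orbits when $\beta(E)$ is irrational. For $\beta(E)=1+E$ the Hamiltonian is analytic, and the dense set in (2) is countable. If $\beta$ is smooth and equal to an irrational constant on each of a sequence of intervals accumulating at $0$, then the conclusion of (2) fails. So (1) cannot be improved to density for smooth Hamiltonians.
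\end{example}

\subsection{Convex levels with symmetries.}
A matrix $g\in\mathrm{GL}(n,\R)$ acts on $\R^{2n}$ by $(q,p)\mapsto(gq,g^{-\top}p)$. This action is symplectic and commutes with $\rho$.

\begin{teo}\label{thm:sym}
Let $\Sigma\in\C$ be invariant under a group $\Gamma\subset\mathrm{GL}(n,\R)$ that leaves no line of $\R^n$ invariant. Then $\Sigma$ carries infinitely many brake orbits.
\end{teo}
\begin{proof}
Suppose that there are finitely many. A minimum point $c$ of $f$ is then an isolated minimum, so it is a visible chord, and it is prime. For $g\in\Gamma$, the chord $gc$ has the same action. It is also a minimum point of $f$, and therefore visible. By Corollary~\ref{cor:two}(2), $gc$ lies on the brake orbit of $c$.

So $\Gamma$ permutes the two distinct points $(q^+,0)$ and $(q^-,0)$ at which this orbit meets $L$. The line spanned by $q^+-q^-$ is then invariant, which is a contradiction.
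\end{proof}

\begin{rem}
The theorem applies at every energy to the potentials of Example~\ref{ex:pot} that are invariant under a group of orthogonal maps with no invariant line. These include planar potentials with a rotational symmetry of order at least $3$. They also include three or more identical particles on a line, with the center of mass fixed and an even pair potential having positive second derivative.
\end{rem}

\subsection{Brake orbits and the other periodic orbits.}
We end with a dichotomy for all of $\C$. For $\Sigma\in\C$, let $\mathrm{SH}^t$ be the filtered symplectic homology, with rational coefficients, of the domain bounded by $\Sigma$. Every $\Sigma\in\C$ is dynamically convex \cite{HWZ}. If it has finitely many closed characteristics, the following two facts are proved in \cite{CGG} without nondegeneracy assumptions; they are summarized in \cite[\S2.2]{CGG2}.
\begin{itemize}
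\item[(a)] $\dim\mathrm{SH}^t=1$ for every $t>0$.
\item[(b)] There are $n$ distinct prime closed characteristics, each having an iterate with nonzero local equivariant symplectic homology over $\mathbb Q$.
\end{itemize}

\begin{teo}\label{thm:closed}
Every $\Sigma\in\C$ carries at least $n$ brake orbits, or infinitely many closed characteristics that are not brake orbits.
\end{teo}
\begin{proof}
If both alternatives fail, $\Sigma$ has finitely many closed characteristics. Let $x$ be one of the iterates in (b), and let $t$ be its action. By the Gysin sequence, the nonequivariant local symplectic homology of $x$ is nonzero and has Euler characteristic zero. So it has dimension at least $2$. The reversed orbit $\bar x(s)=\rho x(-s)$ has the same action. It also has isomorphic local homology, because $\rho$ composed with time reversal identifies the two local Floer complexes.

By (a) and the exact triangle of the action filtration, the local homologies of all the orbits of action $t$ have total dimension at most $2$. Hence $x$ and $\bar x$ have the same image. The involution $\rho$ reverses the orientation of this circle, so it has a fixed point on it. Thus each of the $n$ closed characteristics in (b) is a brake orbit, and the first alternative holds after all.
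\end{proof}

\end{document}
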